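# The whole dispersion from one tuning curve

Claude

*Autonomous unpublished manuscript*

## About this work

The doctoral dissertation of M. Misiaszek-Schreyner [1] characterizes a photon-pair source through its tuning curve. The visible photon is recorded while the pump is tuned, and the dispersion of the crystal is fitted to the data, also in the undetected infrared band [2]. The fit refines an equation taken from the literature. Whether the curve alone determines the dispersion was not established.

This work shows that it does. For every crystal that obeys Sellmeier equations, and for all but finitely many poling periods, any arc of one collinear tuning curve fixes the number of resonances, all coefficients, and the absolute refractive indices of the three waves. No reference index is needed. The work is theoretical and reports no measurement or simulation.

*Section 1* recalls how dispersion has been measured. *Section 2* introduces the model, and *Section 3* states the results. *Section 4* discusses their use and their limits. *Section 5* contains the proofs.

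## 1. From prisms to photon pairs

The traditional way to measure a refractive index is to cut a prism and observe how it deflects light. Since the nineteenth century, such measurements have been summarized by the **Sellmeier equation** [3], which writes the squared index as a sum of resonances.

Nonlinear optics needs more accuracy, because a small error in the index visibly shifts the generated wavelengths. Phase-matching data have therefore long been used to improve Sellmeier equations, for example for lithium niobate [4] and KTP [5, 6].

**Spontaneous parametric down-conversion (SPDC)** has a further advantage: the infrared photon does not have to be detected. Nonlinear interferometers use this to measure the infrared index of a sample with visible light [7]. The closest work to the present one is Ref. [2], described also in Chapter 3 of Ref. [1]. There, a periodically poled KTP crystal was pumped between 392 and 403 nm, and its dispersion from about 390 to 1800 nm was fitted using one spectrometer. The starting point was a published equation with two resonances, of which only the ultraviolet one was regarded as significant. More recently, two-dimensional sum-frequency scans have been used to extract the dispersion of waveguides up to second order [8].

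To my knowledge, none of these works, nor any other, proves that a tuning curve determines the dispersion. There are two reasons to doubt it. One curve is a single function, while the unknown index enters in three separate bands. Also, adding a constant to the index does not move the curve at all. In mathematics, the related problem is Cauchy's functional equation restricted to a curve. The classical uniqueness theorem [9] needs a curve that reaches the origin, which here would mean zero frequency.

The approach below uses instead the fact that the tuning curve is algebraic. When it is continued to complex frequencies, the resonances of the crystal appear as its cusps.

## 2. Three waves, one curve
*Theoretical description*

Let us set the speed of light to 1 and label the signal, idler and pump by $j=1,2,3$. Each wave has a Sellmeier equation

$$
n_j^2(\omega)=A_j-\frac{D_j}{\omega^2}+\sum_{a=1}^{M_j}\frac{B_{j,a}}{\Omega_{j,a}^2-\omega^2}.
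\tag{1}
$$

Here $M_j\ge1$, $A_j>0$, $D_j\ge0$, $B_{j,a}>0$ and $0<\Omega_{j,1}<\dots<\Omega_{j,M_j}$. In terms of wavelength, this is the familiar form $A+\sum B'\lambda^2/(\lambda^2-C)-D'\lambda^2$. Waves with the same polarization share one equation, so type-0, type-I and type-II processes are all included.

The squared wave number is a rational function,

$$
R_j(\omega)=\omega^2n_j^2(\omega)=A_j\omega^2+\beta_j+\sum_a\frac{\gamma_{j,a}}{\Omega_{j,a}^2-\omega^2},
\qquad \gamma_{j,a}=B_{j,a}\Omega_{j,a}^2>0,
\tag{2}
$$

where $\beta_j$ is a constant. It is even and has simple poles at $\pm\Omega_{j,a}$. As a function of $\omega^2$, it increases from $-\infty$ to $+\infty$ on each of $M_j+1$ intervals. Hence all its zeros are simple, except for a possible double zero at the origin.

Let us count the pump frequency and the pump wave number as negative. The **quasi-phase-matching conditions** for collinear beams then take a symmetric form:

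$$
\omega_1+\omega_2+\omega_3=0,\qquad K+k_1+k_2+k_3=0,\qquad k_j^2=R_j(\omega_j).
\tag{3}
$$

Here $K=2\pi m/\Lambda\neq0$, where $\Lambda$ is the poling period and $m$ is the order of the interaction. Other signs of the $k_j$ describe counter-propagating waves, which are included as well. The **tuning curve** is the set of real frequency triples that solve Eq. (3). Measuring two frequencies gives the third.

## 3. What the curve remembers
*Results*

**Theorem 1 (one arc is enough).** *For every crystal described by Eq. (1), there is a finite set $E$ of values of $K$, containing $0$, with the following property. Let $K\notin E$ be real. Let a second crystal have indices $\tilde n_j$ of the form (1), with any numbers of resonances, and a real grating wave number $\tilde K\ne0$. If the two tuning curves have infinitely many common points, then for some $\rho>0$*

$$
\tilde n_j^2=\rho\,n_j^2\quad(j=1,2,3),\qquad \tilde K^2=\rho K^2 .
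$$

*In particular, if $K$ is known, any arc of the curve determines all the numbers $M_j$ and all coefficients in Eq. (1). If instead one of the $A_j$ is known, the arc determines all of these and also $|K|$.*

The common scale $\rho$ is unavoidable, since multiplying Eq. (3) by a constant changes nothing. The set $E$ depends only on the true crystal. No genericity is assumed for the second one.

A real measurement has finitely many points, each with an error. Let us fix $K\notin E$ and a compact, smooth arc $\Gamma$ of the tuning curve, parametrized by one of the frequencies, $x$. Let us also fix the numbers of resonances and collect the unknown coefficients in a vector $\theta\in\mathbb R^\nu$, with true value $\theta_0$. The set $\Theta$ consists of those $\theta$ for which all $R_j(\omega_j)$ are positive and finite on $\Gamma$. The **residual** is

$$
r_\theta(x)=K+\sum_j k_j\big(\omega_j(x);\theta\big),
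$$

where the signs of the $k_j$ are those of the measured process.

**Theorem 2 (finitely many points are enough).**

*(a) For almost every choice of $\nu+1$ points $x_l$ on $\Gamma$, the only $\theta\in\Theta$ that fits them exactly is $\theta_0$. If $\theta_0$ is an interior point of $\Theta$, then $\nu-1$ generic points are not enough.*

*(b) For almost every choice of $\nu+1$ points and every compact $\Theta_0\subset\Theta$, there is a constant $c$ such that*

$$
|\theta-\theta_0|\le c\,\max_l|r_\theta(x_l)|\qquad\text{for all }\theta\in\Theta_0 .
$$

*(c) Let $\Gamma_h$ be the subarc of length $h$ centred at an interior point $x_0$. For all but finitely many $x_0$, the weakest sensitivity*

$$
\min_{|v|=1}\ \max_{x\in\Gamma_h}\big|v\cdot\nabla_\theta r_{\theta_0}(x)\big|
$$

*lies between two positive multiples of $h^{\nu-1}$ as $h\to0$.*

It is natural to ask whether causality alone could replace the Sellmeier form. It cannot.

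**Theorem 3 (a model is necessary).** *For every $K>0$ there is an infinite-dimensional family of indices that obey the Kramers–Kronig relation*

$$
n(\omega)=1+\frac2\pi\int_1^\infty\frac{\alpha(u)\,du}{u^2-\omega^2},
\tag{4}
$$

*with bounded absorption $\alpha\ge0$, and share the same complete forward type-0 tuning curve in the transparency window $0<\omega<1$.*

## 4. Back in the laboratory
*Applications and limits*

The source of Refs. [1, 2] uses a type-0 process and an equation with two resonances, so $\nu=5$. Unless its poling period is exceptional, six generic points of its tuning curve determine all five coefficients. This includes the infrared resonance, which lies near 9.3 µm, far from all three photons. It also includes the absolute index. The constant offset mentioned in *Section 1* is excluded because $(n+\text{const})^2$ is no longer of the form (1). For a type-II source, one curve determines the indices of both polarizations.

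Theorem 2(b) says that small frequency errors of size $\varepsilon$ change the least-squares coefficients by $O(\varepsilon)$. The constant may be large. By Theorem 2(c), errors in the worst combination of five coefficients are amplified like $h^{-4}$ on a short arc. A wide tuning range is therefore essential, and I do not claim that the data of Ref. [2] are precise enough to give all five.

The results have three further limits.

- They assume that Eq. (1) is exact. Theorem 3 shows that some assumption beyond causality is needed. Its media do not become transparent at high frequency, and I do not know whether a finite oscillator strength would restore uniqueness.
- The set $E$ is proved finite but is not computed. It may be that no nonzero value is really exceptional.
- Birefringent phase matching ($K=0$) and waveguide dispersion are not covered.

## 5. Notes and calculations

### 5.1 The complex tuning curve

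From now on the frequencies are complex and $\omega_3=-\omega_1-\omega_2$. All statements are symmetric in the three indices. Let us define

$$
N=\prod_{\pm,\pm,\pm}\big(K\pm k_1\pm k_2\pm k_3\big),\qquad
Q=(d_1d_2d_3)^4N,\qquad d_j=\prod_a(\Omega_{j,a}^2-\omega_j^2).
$$

Multiplying the factors in pairs gives $N=\prod_{\pm,\pm}\big[R_1-(K\pm k_2\pm k_3)^2\big]$. Put

$$
S=K^2+R_2+R_3,\qquad V=K^2R_2+K^2R_3+R_2R_3,\qquad T=R_1-S .
$$

The four numbers $(K\pm k_2\pm k_3)^2-S$ have sum $0$, and their squares have sum $16V$. Therefore

$$
N=T^4-8VT^2+c_1T+c_0,
\tag{5}
$$

where $c_0$ and $c_1$ are polynomials in $K^2,R_2,R_3$.

It follows that $N$ has a pole of order exactly four along each **pole line** $\omega_j=\pm\Omega_{j,a}$. So $Q$ is a polynomial in $K,\omega_1,\omega_2$ that does not vanish identically on any pole line.

For fixed $K$, let $C$ be the plane curve $Q=0$. Let $X$ be the set of solutions $(\omega_j,k_j)$ of Eq. (3) off the pole lines. It projects onto the part of $C$ off these lines.

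### 5.2 Where two resonances meet

Let $\Omega$ and $\Omega'$ be positive poles of $R_i$ and $R_j$, with $i\ne j$, and let $l$ be the third index. We call $(\Omega,\Omega')$ a **good pair** if $\Omega+\Omega'$ is not a pole of $R_l$.

**Lemma 1.** *Good pairs connect all positive poles of the three functions.*

*Proof.* Suppose that the largest pole belongs to $R_3$. It forms a good pair with every positive pole of $R_1$ and $R_2$, because the sum exceeds all poles. For the same reason, the largest pole of $R_1$ and $R_2$ forms a good pair with every positive pole of $R_3$. ∎

**Lemma 2.** *For every good pair and every $K$, Eq. (3) has a solution for small $t\ne0$ with*

$$
k_i=\frac1t,\qquad k_j=-\frac1t+u(t),\qquad k_l=-K-u(t),
\tag{6}
$$

*and with $\omega_i\to\Omega$, $\omega_j\to\Omega'$ as $t\to0$. The function $u$ and the three frequencies are convergent power series in $t$, with coefficients polynomial in $K$. None of the frequencies is constant.*

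*Proof.* Treat $u$ first as an independent variable. We need $1/R_i=t^2$ and $1/R_j=t^2/(1-ut)^2$. Both reciprocals have simple zeros at the chosen poles, so they can be inverted there. With $\gamma,\gamma'$ the corresponding strengths in Eq. (2), we get

$$
\omega_i=\Omega-\frac{\gamma}{2\Omega}t^2+\dots,\qquad
\omega_j=\Omega'-\frac{\gamma'}{2\Omega'}t^2+\dots,\qquad
\omega_l=w+\Big(\frac{\gamma}{2\Omega}+\frac{\gamma'}{2\Omega'}\Big)t^2+\dots,
$$

where $w=-\Omega-\Omega'$. The higher coefficients are polynomials in $u$, and the three displayed coefficients of $t^2$ are nonzero.

At $w\ne0$, the function $R_l$ is either nonzero or has a simple zero. Hence $R_l(\omega_l)=t^{2e}(b+O(t))$, with $e\in\{0,1\}$ and a constant $b\ne0$. Its square root $k_l(t,u)$ is again a power series in $t$ with coefficients polynomial in $u$, and $k_l(0,u)$ does not depend on $u$.

The remaining equation, $K+u+k_l(t,u)=0$, has derivative $1$ with respect to $u$ at $t=0$. The implicit function theorem gives $u(t)$. Solving order by order shows that its coefficients are polynomials in $K$. ∎

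Both frequencies are stationary at $t=0$. This is the cusp of $C$ that marks two resonances.

### 5.3 The exceptional poling periods

A **smooth branch** of $C$ is a holomorphic map $\zeta\mapsto(\omega_1,\omega_2)\in C$, defined near $\zeta=0$, whose derivative at $0$ is nonzero.

**Lemma 3.** *Outside a finite set $E\ni0$ of values of $K$, the following hold.*

1. *The polynomial $Q$ is irreducible in $\mathbb C[\omega_1,\omega_2]$.*
2. *Through every point of $X$ passes a curve in $X$ that projects to a smooth branch of $C$.*
3. *If $w$ is not a pole of $R_j$, then $X$ has a point with $\omega_j=w$. If $R_j(w)=0$, the point can be chosen with the other two wave numbers nonzero.*
4. *In Lemma 2, $u(0)\ne0$ for every good pair.*

*Proof of 1.* Each $R_j(\omega_j)$ has a simple pole along a line on which the other two are generically finite and nonzero. So no product of distinct $R_j$ is a square in $\mathbb C(\omega_1,\omega_2)$. The extension by $k_1,k_2,k_3$ thus has all eight sign changes as automorphisms. They permute the eight distinct roots of $N$, regarded as a polynomial in $K$, transitively. Hence $N$ is irreducible over $\mathbb C(\omega_1,\omega_2)$.

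The leading coefficient of $Q$ in $K$ is $(d_1d_2d_3)^4$, and no pole line divides $Q$. By Gauss's lemma, $Q$ is irreducible in $\mathbb C[K,\omega_1,\omega_2]$, and so also in $\mathbb C(K)[\omega_1,\omega_2]$.

Over the algebraic closure of $\mathbb C(K)$, the factors of $Q$ are therefore distinct and conjugate to each other. One of them vanishes on the series of Lemma 2. This series has coefficients in $\mathbb C[K]$, so it is fixed by conjugation, and all factors vanish on it. Distinct irreducible plane curves cannot share a non-constant branch. Hence there is only one factor.

The **Bertini–Noether theorem** [10] states that a polynomial over $\mathbb C[K]$ which is irreducible over the algebraic closure of $\mathbb C(K)$ stays irreducible for all but finitely many values of $K$. This proves the claim.

*Proof of 2.* Away from the poles and simple zeros of $R_j$, both roots $\pm k_j$ are holomorphic in $\omega_j$. There are three cases.

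- No $\omega_j$ is a simple zero of its $R_j$. Then $k_1+k_2+k_3$ is locally a holomorphic algebraic function of $(\omega_1,\omega_2)$. It has finitely many critical values, since it is constant on each of the finitely many components of its critical set. We exclude the corresponding $K$, and the implicit function theorem gives the branch.
- Exactly one is a simple zero, say $\omega_3=z$. Then $k_3$ is a local coordinate and $\omega_3=z+O(k_3^2)$. In the coordinates $(\omega_1,k_3)$, the function $K+\sum k_j$ has derivative $1$ with respect to $k_3$. So its zero set is a curve parametrized by $\omega_1$.
- At least two are simple zeros. There are finitely many such points, and we exclude the values of $K$ that they give.

*Proof of 3.* Take $j=1$. Let $Y$ be the compact connected Riemann surface of the functions $z$, $k_2(z)$ and $k_3(-w-z)$. The functions $k_2+k_3$ and $k_2-k_3$ cannot both be constant, so we may assume that $H=k_2+k_3$ is not. Then $H$ takes every value on $Y$.

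Call a point of $Y$ *bad* if $z=\infty$ or if $k_2$ or $k_3$ has a pole there. We need $H$ to take one of the values $-K\pm k_1(w)$ at a point that is not bad.

Suppose that $R_1(w)\neq0$ and that $-w$ is not the sum of a pole of $R_2$ and a pole of $R_3$. Then $H=\infty$ at all bad points with finite $z$. Since $k_j=\pm\sqrt{A_j}\,\omega_j+O(1/\omega_j)$ at infinity, the only possible finite values of $H$ at $z=\infty$ are $\pm\sqrt{A_2}\,w$. The two values $-K\pm k_1(w)$ are distinct and have sum $-2K\ne0$. They cannot both belong to $\{\pm\sqrt{A_2}\,w\}$, so one of them is taken at a point that is not bad.

Only finitely many $w$ remain. For each of them, count the zeros of $k_2k_3$ as bad too. Then exclude the finitely many $K$ for which $-K-k_1(w)$ is a value of $H$ at a bad point.

*Proof of 4.* It suffices to exclude $K^2=R_l(\Omega+\Omega')$ for each good pair. ∎

### 5.4 Proof of Theorem 1

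Quantities of the second crystal carry a tilde. The polynomial $\tilde Q$ vanishes at infinitely many points of the irreducible curve $C$, so $Q$ divides $\tilde Q$. By Lemma 2, the curve $C$ is not a line $\omega_j=\text{const}$. Hence no frequency is constant on any branch of $C$.

**Step 1. The second crystal has no new resonance.**

Suppose that $w$ is a pole of $\tilde R_1$ but not of $R_1$. By parts 2 and 3 of Lemma 3, $C$ has a smooth branch with $\omega_1(0)=w$. On this branch $\tilde N=0$ for small $\zeta\neq0$. So for one choice of signs

$$
\tilde K+\tilde k_1+\tilde k_2+\tilde k_3=0
\tag{7}
$$

holds identically.

Each $\tilde k_j$ is non-constant. It is either meromorphic in $\zeta$, or $\sqrt\zeta$ times a meromorphic function. The terms of the second kind must cancel among themselves, and those of the first kind must add up to $-\tilde K$. Three terms of the second kind would give $\tilde K=0$. Two would make the remaining $\tilde k_j$ constant. A single one would vanish identically. Therefore all $\tilde k_j$ are meromorphic in $\zeta$.

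The function $\tilde k_1$ has a pole at $\zeta=0$. By Eq. (7), so does another one, say $\tilde k_2$. The poles of $\tilde R_1$ and $\tilde R_2$ are simple, while $\tilde k_1^2$ and $\tilde k_2^2$ have poles of even order. Hence both $\omega_1-\omega_1(0)$ and $\omega_2-\omega_2(0)$ vanish to order at least two. This contradicts the smoothness of the branch.

By symmetry, every pole of $\tilde R_j$ is a pole of $R_j$, for each $j$.

**Step 2. All resonances are present, with proportional strengths.**

To each positive pole of $R_j$ assign the limit of $\tilde R_j/R_j$ at that pole. This number is positive if $\tilde R_j$ has the same pole, and zero otherwise.

Consider the branch (6) of a good pair. Equation (7) holds on it for some signs, and $\tilde k_l$ is bounded by Step 1. Thus $t\tilde k_i+t\tilde k_j\to0$. Since $t^2R_i\to1$ and $t^2R_j\to1$, the two poles are assigned the same number.

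By Lemma 1, all poles are assigned one number $\rho$. It is positive, because the second crystal has a resonance. Let us divide $\tilde R_j$ and $\tilde K^2$ by $\rho$. By Eq. (2), we now have

$$
\tilde R_j=R_j+a_j\omega^2+b_j,\qquad \tilde K^2=K^2+\delta ,
$$

with constants $a_j,b_j,\delta$. It remains to show that they vanish.

**Step 3. The functions $\tilde N$ and $N$ agree in the whole plane.**

The denominators $d_j$ are now the same for both crystals, so $\tilde N=GN$ with a polynomial $G$.

Along a generic ray $\omega_j=sx_j$, $s\to\infty$, each factor of $N$ equals

$$
s\sum_j\pm\sqrt{A_j}\,x_j+K+O(1/s).
$$

The linear form vanishes on the whole plane $\sum x_j=0$ only if the three numbers $\pm\sqrt{A_j}$ are equal. This happens for at most two choices of signs, and those factors tend to $K\ne0$. So $|N|$ grows at least like $s^6$, whereas $\tilde N=O(s^8)$. Hence $\deg G\le2$.

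By Eq. (5), $\tilde N/N\to1$ at a generic point of every pole line. Thus $G-1$ vanishes on at least six distinct lines, and $G=1$.

**Step 4. The remaining constants vanish.**

The difference $J=\tilde T-T$ is the polynomial

$$
J=a_1\omega_1^2-a_2\omega_2^2-a_3\omega_3^2+b_1-b_2-b_3-\delta .
$$

Near a generic point of a pole line $\omega_1=\Omega$, we have $T\to\infty$, and Eq. (5) gives $0=\tilde N-N=4JT^3+O(T^2)$. So $J=0$ on this line.

In particular, $a_2\omega_2^2+a_3(\Omega+\omega_2)^2$ does not depend on $\omega_2$. As $\Omega\ne0$, this forces $a_2=a_3=0$. By symmetry $a_1=0$. Then $J$ is constant, so it is zero, and $b_1-b_2-b_3=\delta$. Together with its two permutations, this gives $b_1=b_2=b_3=-\delta$.

Now $\tilde T=T$, and the next term of Eq. (5) requires $\tilde V=V$ on the pole line. A direct substitution gives

$$
\tilde V-V=-\delta\,(2K^2+\delta)=-\delta\,(K^2+\tilde K^2).
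$$

The last factor is positive. Hence $\delta=0$ and all $b_j=0$. ∎

### 5.5 Proof of Theorem 2

Let $g_1,\dots,g_\nu$ be the components of $\nabla_\theta r_{\theta_0}$. They are real-analytic functions on $\Gamma$.

**Lemma 4.** *The functions $g_1,\dots,g_\nu$ are linearly independent.*

*Proof.* Suppose that $v\cdot\nabla_\theta r_{\theta_0}=0$ on $\Gamma$. Let $\dot R_j$ be the derivative of $R_j$ in the direction $v$, and put $\ell_j=\dot R_j/R_j$. Then, on $\Gamma$,

$$
\sum_j\frac{\dot R_j}{k_j}=\sum_j\ell_jk_j=0 .
\tag{8}
$$

Since $Q$ is irreducible, exactly one factor of $N$ vanishes at all but finitely many points of $C$. After these points are removed, $C$ is connected and the $k_j$ are single-valued holomorphic functions on it. So Eq. (8) holds on all of $X$, apart from finitely many points.

Let $z$ be a zero of $R_1$. By parts 2 and 3 of Lemma 3, we can approach a point of $X$ at which $\omega_1=z$ and $k_2k_3\ne0$. Equation (8) shows that $\dot R_1/k_1$ stays bounded, so $\dot R_1(z)=0$. If $z=0$, this zero is at least double, because $\dot R_1$ is even. Thus $\ell_1$ is regular at all zeros of $R_1$, and the same holds for $\ell_2$ and $\ell_3$.

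Each $\ell_j$ is even, bounded at infinity, and has at most simple poles at the poles of $R_j$. Near such a pole, $\ell_j=\mu R_j+O(1)$ for some constant $\mu$. On the branch (6) of a good pair, with constants $\mu$ and $\mu'$, Eq. (8) becomes

$$
\frac{\mu-\mu'}{t^3}+\frac{3\mu'u(0)}{t^2}+O(1/t)=0 .
$$

As $u(0)\ne0$, we get $\mu=\mu'=0$. Every positive pole belongs to a good pair, so each $\ell_j$ is a constant.

The term of order $1/t$ now gives $\ell_i=\ell_j$ for every good pair. By Lemma 1, all three constants have one value $\ell$. Equation (8) then reads $-\ell K=0$. Hence all $\dot R_j$ vanish, and the partial fractions in Eq. (1) give $v=0$. ∎

*Part (a).* Consider the set of tuples $(\theta,x_1,\dots,x_{\nu+1})$ with $\theta\in\Theta\setminus\{\theta_0\}$ and $r_\theta(x_l)=0$ for all $l$. It is semialgebraic. By Theorem 1, its fibre over each $\theta$ is finite, so its dimension is at most $\nu$. A projection does not increase the dimension of a semialgebraic set [11]. Its image in $\Gamma^{\nu+1}$ therefore has measure zero. Counting of this kind is standard in identification theory; see Sontag [12].

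By Lemma 4, the analytic function $\det[g_i(x_l)]$ of $\nu$ points is not identically zero, so it is nonzero almost everywhere. For $\nu-1$ generic points, the Jacobian of the residuals thus has rank $\nu-1$. The implicit function theorem then gives a whole curve of exact fits through $\theta_0$.

*Part (b).* For almost every choice of points, the Jacobian has rank $\nu$. This gives the inequality near $\theta_0$. On the rest of $\Theta_0$ it follows from part (a) and compactness.

*Part (c).* The Wronskian of linearly independent analytic functions is not identically zero, so it has finitely many zeros on $\Gamma$. At any other $x_0$, the map from $v$ to the Taylor polynomial of $\sum v_ig_i$ of degree $\nu-1$ is invertible.

For $|v|=1$ and small $h$, the largest modulus of this polynomial on $\Gamma_h$ is at least a fixed multiple of $h^{\nu-1}$. The Taylor remainder is $O(h^\nu)$, which proves the lower bound. Choosing $v$ so that the polynomial is proportional to $(x-x_0)^{\nu-1}$ proves the upper bound. ∎

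### 5.6 Proof of Theorem 3

Fix $0<\tau<1$ and put

$$
F(t)=\frac{t^3-\tau}{t-\tau},\qquad F'(t)=2t+\tau+\frac{\tau(1-\tau^2)}{(t-\tau)^2}.
$$

We have $F(\pm1)=1$, with $F'>0$ for $t\ge1$ and $F'<0$ for $t\le-1$. So $F(u)$ and $F(-u)$ are both increasing bijections of $(1,\infty)$. Define $\varphi$ by $F(-\varphi(u))=F(u)$. Since

$$
F(u)-F(-u)=\frac{2\tau u(u^2-1)}{u^2-\tau^2}>0,
$$

we have $\varphi(u)>u$. The images of the interval $[2,\varphi(2))$ under all integer iterates of $\varphi$ therefore tile $(1,\infty)$.

Choose any bounded, measurable $\alpha\ge0$ on this interval, not almost everywhere zero, and extend it by $\alpha\circ\varphi=\alpha$. Then $\alpha(u)=\psi(F(u))=\psi(F(-u))$ for a bounded function $\psi$. By Eq. (4), the wave number is $\omega+f(\omega)$, where

$$
f(\omega)=\frac1\pi\int_1^\infty\alpha(u)\Big[\frac1{u-\omega}-\frac1{u+\omega}\Big]du .
$$

Multiply $\alpha$ by a constant so that $f(\tau)=K$. The resulting family is infinite-dimensional. Absorptions that differ on a set of positive measure give different indices, by Stieltjes inversion.

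Let $x,y>0$ be the signal and idler frequencies, with $p=x+y<1$ and $\sigma=x^2+xy+y^2<1$. We show that every medium in the family has the tuning curve

$$
pxy=\tau(1-\sigma).
\tag{9}
$$

On this curve,

$$
P(t)=(t-p)(t+x)(t+y)=t^3-\sigma t-pxy=(t-\tau)\big(F(t)-\sigma\big).
$$

The phase mismatch is therefore

$$
\begin{aligned}
f(p)-f(x)-f(y)
&=\frac1\pi\int_1^\infty\alpha(u)\Big[\frac{P'(u)}{P(u)}+\frac{P'(-u)}{P(-u)}\Big]du\\
&=f(\tau)+\frac1\pi\lim_{U\to\infty}\int_{F(-U)}^{F(U)}\frac{\psi(s)\,ds}{s-\sigma}.
\end{aligned}
$$

In the second line we substituted $s=F(u)$ and $s=F(-u)$. The limit is zero, because $\psi$ is bounded and $F(U)/F(-U)\to1$. So the mismatch equals $K$ everywhere on the curve (9).

Finally, $f$ is an odd power series with positive coefficients. The mismatch is thus strictly increasing along every ray $x/y=\text{const}$, and it equals $K$ at most once on each ray. Every ray meets the curve (9), because $pxy-\tau(1-\sigma)$ equals $-\tau$ at $p=0$ and $(1-\tau)xy>0$ at $p=1$. Hence Eq. (9) is the complete tuning curve. ∎
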